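\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand\R{\mathbb R}
\newcommand\1{\mathbf 1}
\newcommand\E{\mathcal E}
\newcommand\W{\mathcal W}
\newcommand\cA{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}

\title[Robin harmonic measure with an arbitrary permeability]{Sharp estimates for Robin harmonic measure with an arbitrary permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Robin harmonic measure when the permeability is a finite boundary measure $\mu$ that vanishes on sets of zero capacity. The two measures are mutually absolutely continuous on every bounded domain. On one-sided NTA domains we bound the density from above and below, at all scales, by exponentials of a single Wiener sum. This leads to optimal forms of three theorems of Mayboroda and Pacati. An integrable permeability suffices for absolute continuity. The density is bounded below exactly when $\mu$ has bounded Newtonian potential. The best exponent in the large scale estimate is given by the Assouad dimension of Dirichlet harmonic measure.
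\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $L=-\Div(A\nabla)$ be uniformly elliptic, with real, measurable, possibly nonsymmetric coefficients. This paper concerns the Robin problem
\begin{equation}\label{robin}
\begin{cases}
Lu=0&\text{in }\Omega,\\
\partial_\nu^Au+au=af&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the Robin harmonic measure $\omega^X$, for which $u(X)=\int f\,d\omega^X$. In the weak formulation the permeability $a\ge0$ enters only through $d\mu=a\,d\sigma$, where $\sigma$ is the surface measure.

Call $(\Omega,\sigma)$ a \emph{regular pair} if $n\ge3$, $\Omega$ is a bounded one-sided NTA domain, and $\sigma$ is a $d$-Ahlfors regular measure with support $\partial\Omega$, where $n-2<d<n$. For such a pair we put
\[
\tau=d-n+2,\qquad q_0=d/\tau>1 .
\]
For constant $a$, David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} proved that $\omega^X$ and $\sigma$ are mutually absolutely continuous, and sharp Green function bounds followed in \cite{DDEFMM}. Mayboroda and Pacati \cite{MP} treated $a\in L^q(\sigma)$ with $q>q_0$; closely related results were obtained independently by Wang, Yang and Yang \cite{WYY}. It is shown in \cite{MP} that $\mu\ll\omega^X\ll\mu$. Moreover, if $\Delta=\Delta(x_0,r)$ is a surface ball with $\mu(\Delta)>0$ and $X\notin B(x_0,Cr)$, then
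\begin{equation}\label{ratio}
Q^{-1}\frac{\mu(E)}{\mu(\Delta)}\le\frac{\omega^X(E)}{\omega^X(\Delta)}\le Q\,\frac{\mu(E)}{\mu(\Delta)}\qquad\text{for all Borel }E\subset\Delta .
\end{equation}
The constant $Q$ is governed by
\begin{equation}\label{defA}
\cA=r^{\kappa}\|a\|_{L^q(\Delta(x_0,4r))},\qquad\kappa=\tau-d/q>0 .
\end{equation}
One has $Q=C$ at small scales ($\cA\le1$), and $Q=C\cA^\gamma$ for some unspecified $\gamma$ at large scales ($\cA\ge1$).

Our aim is to find the optimal form of each of these three statements. We allow $\mu$ to be any \emph{admissible} measure, that is, a finite nonzero Borel measure on $\partial\Omega$ that vanishes on sets of zero capacity (see Section~\ref{s:setup}). The qualitative statement then needs no geometry.

\begin{thm}[Mutual absolute continuity]\label{t:ac}
Let $\Omega\subset\R^n$, $n\ge2$, be any bounded domain and let $\mu$ be admissible. Then $\mu\ll\omega^X\ll\mu$ for every $X\in\Omega$.

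For a regular pair this applies to every nonzero $0\le a\in L^1(\sigma)$. The exponent $1$ cannot be lowered: on the ball there are an operator $L$ and a permeability $1\le a\in\bigcap_{0<q<1}L^q(\sigma)$ for which $\omega^X\perp\sigma$.
\end{thm}

The central result is a two-sided bound for the density. Following Dal Maso and Mosco \cite{DM}, define for $x\in\partial\Omega$
\begin{equation}\label{defcap}
\cp_\mu(x,s)=\inf\Bigl\{\int_\Omega|\nabla\varphi|^2+\int_{\Delta(x,s)}(1-\varphi)^2d\mu\Bigr\}.
\end{equation}
The infimum is over Sobolev functions $0\le\varphi\le1$ that vanish outside $B(x,2s)$; no condition is imposed on $\Delta(x,2s)$. The associated Wiener sum is
\[
\W(x,r)=\sum_{j\ge0}\frac{\cp_\mu(x,2^{-j}r)}{(2^{-j}r)^{n-2}} .
\]
Below, $P_r(x)$ is a corkscrew point, and $g_X$ is the Green function of the adjoint Robin problem with its pole averaged near $X$; see \eqref{green}.

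\begin{thm}[The density at all scales]\label{t:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded one-sided NTA domain. There are $c,C>0$, depending only on $n$ and on the NTA and ellipticity constants, with the following property. Let $\mu$ be admissible, $x_0\in\partial\Omega$, $r>0$ and $X\in\Omega\setminus B(x_0,Cr)$. Then for $\mu$-a.e.\ $x\in\Delta(x_0,r)$,
\begin{equation}\label{main}
C^{-1}e^{-C\W(x,r)}\le\frac1{g_X(P_r(x_0))}\,\frac{d\omega^X}{d\mu}(x)\le Ce^{-c\W(x,r)} .
\end{equation}
The normalizing factor satisfies
\begin{equation}\label{cfms}
C^{-1}\omega^X(\Delta(x_0,r))\le g_X(P_r(x_0))\cp_\mu(x_0,r)\le C\omega^X(\Delta(x_0,2r)).
\end{equation}
\end{thm}

No Ahlfors regularity is assumed, and the constants do not depend on $\mu$. Testing \eqref{defcap} with $0$ and with a cutoff function gives
\begin{equation}\label{capup}
\cp_\mu(x,s)\le\min\{\mu(\Delta(x,s)),\,Cs^{n-2}\}.
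\end{equation}
For a regular pair and any $a\in L^1(\sigma)$, the middle term of \eqref{main} is therefore at least $c\,(1+r^\tau\mathcal Ma(x))^{-C}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\partial\Omega$.

\begin{thm}[The endpoint at small scales]\label{t:small}
In the setting of Theorem~\ref{t:main}, let $n\ge3$, $\Delta=\Delta(x_0,r)$ and $\mu(\Delta)>0$.
\begin{enumerate}
\item[(i)] Estimate \eqref{ratio} holds with $Q=Ce^{CU}$, where
\[
U=\sup_{x\in\Delta}\int_{\Delta(x_0,2r)}|x-y|^{2-n}d\mu(y).
\]
\item[(ii)] If \eqref{ratio} holds with some finite $Q$, then the Newtonian potential of $\mu|_\Delta$ is bounded on $\partial\Omega$.
\item[(iii)] The density $d\omega^X/d\mu$ is bounded between two positive constants if and only if the Newtonian potential of $\mu$ is bounded on $\partial\Omega$.
\item[(iv)] For a regular pair, $U\le C\|a\|_{L^{q_0,1}(\Delta(x_0,2r))}$, with $C$ depending only on $(\Omega,\sigma)$. For each $z\in\partial\Omega$ there is $1\le a\in\bigcap_{p>1}L^{q_0,p}(\sigma)\subset L^{q_0}(\sigma)$ for which \eqref{ratio} fails on every $\Delta(z,r)$, whatever $Q$ is.
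\end{enumerate}
\end{thm}

Since $\|a\|_{L^{q_0,1}(\Delta(x_0,2r))}\le C_q\cA$, this contains the small scale theorem of \cite{MP}. The exponential dependence on $U$ is also sharp (Remark~\ref{r:exp}).

To state the large scale result, let $\omega_D$ be the Dirichlet harmonic measure of $L$ with a fixed pole $X_0\in\Omega$. Its \emph{Assouad dimension} $\dim_A\omega_D$ is the infimum of the numbers $t$ for which some $C$ satisfies
\begin{equation}\label{assouad}
\omega_D(\Delta(x,r))\le C(r/s)^t\,\omega_D(\Delta(x,s))\qquad(x\in\partial\Omega,\ 0<s\le r).
\end{equation}
Given $(\Omega,\sigma)$, $L$ and $q$, call $\gamma$ \emph{valid} if there is a $C$ such that \eqref{ratio} holds with $Q=C\cA^\gamma$ whenever $0\le a\in L^q(\sigma)$, $\cA\ge1$, $\mu(\Delta)>0$ and $X\in\Omega\setminus B(x_0,Cr)$.

\begin{thm}[The optimal exponent at large scales]\label{t:large}
Let $(\Omega,\sigma)$ be a regular pair, let $q_0<q\le\infty$, and set
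\[
\gamma_*=\frac{\dim_A\omega_D-(n-2)}{d-(n-2)-d/q}.
\]
Every $\gamma>\gamma_*$ is valid, and no $\gamma<\gamma_*$ is valid. If \eqref{assouad} holds for $t=\dim_A\omega_D$, then $\gamma_*$ is valid too.
\end{thm}

For the Laplacian in a smooth domain, $\omega_D$ is comparable to surface measure, so the best exponent is exactly $q/(q-n+1)$. The problem of finding the rate of degeneration at large scales was raised in \cite{DDEMM} and studied for constant $a$ in \cite{DDEFMM}. We do not decide whether $\gamma_*$ is valid when the infimum defining $\dim_A\omega_D$ is not attained.

The paper is arranged as follows. Section~\ref{s:setup} fixes the function spaces and the geometry, and Section~\ref{s:exist} solves the Robin problem. Section~\ref{s:neumann} collects estimates for the Neumann problem. Section~\ref{s:robin} proves the two-sided bound for positive Robin solutions, and Section~\ref{s:hm} derives the four theorems.

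The argument of \cite{MP} absorbs the Robin term into a Neumann Harnack inequality, which requires that term to be small. We instead replace the solution by Neumann solutions in shrinking balls, and show that the logarithmic loss between two consecutive balls is comparable to a normalized $\mu$-capacity. The replacement device is borrowed from the work of Trudinger and Wang \cite{TW} on potential estimates. Upper bounds of the type in \eqref{main} go back to Maz'ya's boundary estimate and, for $Lu+\mu u=0$, to \cite{DM}; see also \cite{Gar}. Lower bounds by the exponential of a potential, and the role of Kato-type conditions, are known for Schr\"odinger operators \cite{GH,AS}. The main new point is the lower bound by the \emph{same} capacitary sum. It is false for interior measures, since a large mass on a sphere screens the center while $\W$ stays bounded. It holds here because Harnack chains bypass $\mu$. The first part of Theorem~\ref{t:ac} is soft once the problem is placed in the framework of Arendt and Warma \cite{AW}.

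\section{Set up and Poincar\'e inequalities}\label{s:setup}

Throughout, $\Omega$ is bounded, open and connected. The matrix $A$ satisfies $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\lambda^{-1}|\xi|$, and $L^*=-\Div(A^T\nabla)$. We write
\[
\E(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi,\qquad\delta(Y)=\dist(Y,\partial\Omega),
\]
as well as $D(x,r)=B(x,r)\cap\Omega$ and $\Delta(x,r)=B(x,r)\cap\partial\Omega$. Suprema and infima of Sobolev functions are essential ones.

Let $H$ be the closure in $W^{1,2}(\Omega)$ of the Lipschitz functions on $\overline\Omega$. For compact $F\subset\overline\Omega$, let $\Cp(F)$ be the infimum of $\|\varphi\|_{W^{1,2}(\Omega)}^2$ over Lipschitz $\varphi$ with $\varphi\ge1$ on $F$. Extend $\Cp$ to all sets in the usual way. This is the capacity in the definition of admissibility, and ``q.e.'' means outside a set of zero capacity. For open $O\subset\R^n$ put
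\[
H_0(O)=\{\varphi\in H:\varphi=0\text{ q.e.\ on }\overline\Omega\setminus O\}.
\]
The infimum in \eqref{defcap} is over $\varphi\in H_0(B(x,2s))$ with $0\le\varphi\le1$.

The space $H$ is a regular Dirichlet space on $\overline\Omega$, so the following facts hold; see \cite{AW} and \cite[Chapter~2 and Section~4.4]{FOT}.
\begin{itemize}
\item Each $u\in H$ has a quasicontinuous representative on $\overline\Omega$, unique q.e. We always use this representative.
\item A sequence that converges in $H$ has a subsequence that converges q.e.
\item An inequality between elements of $H$ that holds a.e.\ in $\Omega\cap O$ holds q.e.\ in $\overline\Omega\cap O$.
\item $H$ is stable under Lipschitz compositions and under products of bounded elements. If $O\subset\Omega$, then $H_0(O)=W^{1,2}_0(O)$.
\end{itemize}

\begin{defn}
The domain $\Omega$ is \emph{one-sided NTA} if there is $M>1$ with the following two properties. For $x\in\partial\Omega$ and $0<r\le\diam\Omega$ there is a point $P_r(x)\in D(x,r)$ with $\delta(P_r(x))\ge r/M$. If $Y,Z\in\Omega$ and $|Y-Z|\le2^k\min\{\delta(Y),\delta(Z)\}$ with $k\ge1$, then $Y$ is joined to $Z$ by at most $Mk$ points $Y_i$ with $|Y_{i+1}-Y_i|<\delta(Y_i)/2$.

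A measure $\sigma$ is \emph{$d$-Ahlfors regular} if $M^{-1}r^d\le\sigma(\Delta(x,r))\le Mr^d$ for the same $x$ and $r$.
\end{defn}

For the rest of this section $\Omega$ is one-sided NTA, or equivalently uniform \cite{AHMNT}. A constant is \emph{structural} if it depends only on $n,M,\lambda$, and on $d$ when $\sigma$ is present. The constants $c,C$ and those implicit in $\approx$ are structural unless stated otherwise. We fix a structural $K\ge10$, large enough for the statements below and for Proposition~\ref{p:moser}.

We recall some standard geometric facts. Each $D(y,r)$ with $y\in\overline\Omega$ and $r\le\diam\Omega$ contains a ball of radius $cr$. There are structural $\epsilon,\beta>0$ such that, for $x\in\partial\Omega$ and $Kr\le\diam\Omega$,
\begin{equation}\label{porous}
\fint_{D(x,r)}(r/\delta)^\epsilon\le C,
\end{equation}
and every $u\ge0$ with $Lu=0$ in $D(x,Kr)$ satisfies
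\begin{equation}\label{chain}
c\Bigl(\frac{\delta(Y)}r\Bigr)^\beta u(P_r(x))\le u(Y)\le C\Bigl(\frac r{\delta(Y)}\Bigr)^\beta u(P_r(x)),\quad Y\in D(x,r).
\end{equation}
The first bound comes from the porosity of $\partial\Omega$, and the second from Harnack's inequality along chains.

By Jones' extension theorem \cite{Jon}, $H=W^{1,2}(\Omega)$, and the sets of zero capacity are the classical polar sets. Sobolev functions on $\R^n$ have Lebesgue points outside a polar set \cite[Chapter~6]{AH}. Hence every $u\in H$ satisfies
\begin{equation}\label{lebesgue}
u(x)=\lim_{s\to0}\fint_{D(x,s)}u\qquad\text{for q.e.\ }x\in\overline\Omega .
\end{equation}
Uniform domains also support the Poincar\'e inequalities \cite{BS}
\begin{equation}\label{poincare}
\int_{D(y,r)}\Bigl|u-\fint_{D(y,r)}u\Bigr|^p\le Cr^p\int_{D(y,Kr)}|\nabla u|^p,\qquad y\in\overline\Omega,\quad p=1,2.
\end{equation}
If $Kr\le\diam\Omega$, then $D(y,3r)\setminus B(y,r)$ has measure at least $cr^n$. Therefore
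\begin{equation}\label{friedrichs}
\int_\Omega\varphi^2\le Cr^2\int_\Omega|\nabla\varphi|^2,\qquad\varphi\in H_0(B(y,r)).
\end{equation}

\begin{lem}\label{l:regular}
Let $(\Omega,\sigma)$ be a regular pair and $d\mu=a\,d\sigma$, with $0\le a\in L^1(\sigma)$ nonzero. Then $\mu$ is admissible. If $x\in\partial\Omega$, $2Ks\le\diam\Omega$ and $a\ge s^{-\tau}$ on $\Delta(x,s)$, then $\cp_\mu(x,s)\ge cs^{n-2}$.
\end{lem}

\begin{proof}
The trace operator $W^{1,2}(\Omega)\to L^2(\sigma)$ is bounded and compact \cite[Theorem~2.1]{DDEMM}. Boundedness shows that $\sigma(F)$ is at most a constant times $\Cp(F)$. So $\mu$ is admissible, and by density the trace agrees $\sigma$-a.e.\ with the quasicontinuous representative.

The boundary Poincar\'e inequality \cite[Lemma~2.3]{DDEMM} bounds the integral over $\Delta(x,s)$ of $|\varphi-\fint_{D(x,s)}\varphi|^2$ by $Cs^\tau\int_\Omega|\nabla\varphi|^2$. Combining it with \eqref{friedrichs}, we get for $\varphi\in H_0(B(x,2s))$
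\[
cs^d\le2\int_{\Delta(x,s)}\bigl(\varphi^2+(1-\varphi)^2\bigr)d\sigma\le Cs^\tau\Bigl(\int_\Omega|\nabla\varphi|^2+\int_{\Delta(x,s)}(1-\varphi)^2d\mu\Bigr).
\]
Since $d-\tau=n-2$, the claim follows.
\end{proof}

\section{Existence and uniqueness of solutions}\label{s:exist}

Here $\Omega$ is any bounded domain and $\mu$ is admissible. Let $V=H\cap L^2(\mu)$. This is a Hilbert space for the sum of the two inner products, and it contains every bounded element of $H$. Set
\[
b(u,\varphi)=\E(u,\varphi)+\int_{\partial\Omega}u\varphi\,d\mu .
\]
If $b(u,u)=0$, then $u$ is constant and vanishes $\mu$-a.e., so $u=0$.

\begin{prp}\label{p:exist}
For every bounded Borel function $f$ on $\partial\Omega$ there is a unique $u_f\in V$ with
\begin{equation}\label{weak}
b(u_f,\varphi)=\int f\varphi\,d\mu\qquad\text{for all }\varphi\in V.
\end{equation}
It satisfies $\inf f\le u_f\le\sup f$.
\end{prp}

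\begin{proof}
For $\varepsilon>0$, the Lax--Milgram theorem gives $u_\varepsilon\in V$ that solves \eqref{weak} with $\varepsilon\int_\Omega u_\varepsilon\varphi$ added to the left side. Put $m=\sup|f|$. Testing with $(\pm u_\varepsilon-m)_+$ gives $|u_\varepsilon|\le m$. Testing with $u_\varepsilon$ then gives $\lambda\|\nabla u_\varepsilon\|_2^2\le m^2\mu(\partial\Omega)$. So $(u_\varepsilon)$ is bounded in $V$, and any weak limit as $\varepsilon\to0$ solves \eqref{weak}.

If $u$ is a solution and $f\ge0$, testing with $u_-$ gives $b(u_-,u_-)\le0$, so $u\ge0$. Constant data have constant solutions, so uniqueness and the bounds follow.
\end{proof}

For a regular pair and $a\in L^q(\sigma)$ with $q>q_0$, one has $V=W^{1,2}(\Omega)$, and $u_f$ is the solution considered in \cite{MP}.

\begin{lem}\label{l:coercive}
If $\Omega$ is one-sided NTA, then $b$ is coercive on $V$.
\end{lem}

\begin{proof}
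Otherwise there are $\varphi_j\in V$ with $\|\varphi_j\|_{L^2(\Omega)}=1$ and $b(\varphi_j,\varphi_j)\to0$. By \eqref{poincare}, a subsequence converges to a nonzero constant, both in $H$ and q.e. By Fatou's lemma, this contradicts $\int\varphi_j^2\,d\mu\to0$.
\end{proof}

\section{The Neumann problem}\label{s:neumann}

In this section and the next, $\Omega$ is one-sided NTA. All the results apply equally to $L^*$. A function $u\in H$ is a \emph{Neumann subsolution} in an open set $O\subset\R^n$ if $\E(u,\varphi)\le0$ for all $0\le\varphi\in H_0(O)$. Supersolutions and solutions are defined accordingly.

\begin{prp}[De Giorgi--Moser estimates]\label{p:moser}
Let $y\in\overline\Omega$ and $Kr\le\diam\Omega$. There is a structural $p_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] A nonnegative Neumann subsolution in $B(y,2r)$ satisfies
\[
\sup_{D(y,r)}u\le C_p\Bigl(\fint_{D(y,2r)}u^p\Bigr)^{1/p}\qquad\text{for every }p>0.
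\]
\item[(ii)] A nonnegative Neumann supersolution in $B(y,Kr)$ satisfies
\[
\Bigl(\fint_{D(y,r)}u^{p_0}\Bigr)^{1/p_0}\le C\inf_{D(y,r)}u.
\]
\item[(iii)] A nonnegative Neumann solution in $B(y,Kr)$ satisfies $\sup_{D(y,r)}u\le C\inf_{D(y,r)}u$. Neumann solutions in $O$ are continuous on $\overline\Omega\cap O$.
\end{enumerate}
\end{prp}

These estimates are known. The space $\overline\Omega$, with the measure $\1_\Omega\,dx$, is complete and doubling and satisfies \eqref{poincare}. Caccioppoli's inequality for $(u-k)_+$ places Neumann subsolutions in the De Giorgi class of this space, for which the estimates are proved in \cite{KS}; see also \cite[Chapter~8]{BB}. For regular pairs, compare \cite[Section~3]{DDEMM} and \cite[Section~4]{MP}.

\begin{lem}[Minimum principle]\label{l:min}
Let $x\in\partial\Omega$ and $Ks\le\diam\Omega$. If $w$ is a Neumann supersolution in $B(x,s)$ and $w\ge t$ q.e.\ on $\overline\Omega\cap B(x,2s)\setminus B(x,s)$, then $w\ge t$ in $D(x,s)$.
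\end{lem}

\begin{proof}
Let $\zeta\ge0$ be Lipschitz, compactly supported in $B(x,2s)$, and equal to $1$ on $B(x,s)$. Then $\zeta(t-w)_+\in H_0(B(x,s))$. Testing with this function shows that its gradient vanishes, so it is zero by \eqref{friedrichs}.
\end{proof}

\begin{lem}\label{l:kato}
Let $w\in H$ satisfy $Lw=0$ in $\Omega\cap O$ and $w\le0$ q.e.\ on $\partial\Omega\cap O$. Then $w_+$ is a Neumann subsolution in $O$.
\end{lem}

\begin{proof}
For bounded $0\le\varphi\in H_0(O)$, the function $\varphi\min(w_+/\varepsilon,1)$ belongs to $W^{1,2}_0(\Omega\cap O)$. Testing with it and dropping a nonnegative term gives
\[
\int_\Omega\min(w_+/\varepsilon,1)\,A\nabla w\cdot\nabla\varphi\le0 .
\]
Let $\varepsilon\to0$, and treat unbounded $\varphi$ by truncation.
\end{proof}

The next lemma is a Carleson estimate; compare \cite[Lemma~3.3]{DDEMM} and \cite{DS}.

\begin{lem}\label{l:carleson}
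Let $x\in\partial\Omega$ and $6Ks\le\diam\Omega$. Let $u\ge0$ be a Neumann subsolution in $B(x,6Ks)$ with $Lu=0$ in $D(x,6Ks)$. Then
\[
\sup_{D(x,3s)}u\approx\fint_{D(x,s)}u\approx u(P_s(x)).
\]
\end{lem}

\begin{proof}
By \eqref{chain}, $u\le C(s/\delta)^\beta u(P_s(x))$ in $D(x,6s)$. Proposition~\ref{p:moser}(i) with $p=\epsilon/\beta$ and \eqref{porous} then bound the supremum by $Cu(P_s(x))$. The lower bound in \eqref{chain} gives $\fint_{D(x,s)}u\ge cu(P_s(x))$.
\end{proof}

Fix a structural integer $N$ with $\Lambda:=2^N\ge6K$.

\begin{lem}[Neumann potentials]\label{l:potential}
Let $x\in\partial\Omega$, $K\Lambda s\le\diam\Omega$ and $B=B(x,\Lambda s)$. Let $\nu$ be a finite measure on $\partial\Omega$ that vanishes on sets of zero capacity. Suppose that $v\in H_0(B)$ satisfies $\E(v,\varphi)=\int\varphi\,d\nu$ for all $\varphi\in H_0(B)$. Then $v\ge0$, and
\[
\inf_{D(x,2s)}v\ge cs^{2-n}\nu(\Delta(x,s)),\qquad
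\inf_{D(x,s/K)}v\le Cs^{2-n}\nu(\Delta(x,\Lambda s)).
\]
\end{lem}

\begin{proof}
Lemma~\ref{l:min} gives $v\ge0$. Put $t=\inf_{D(x,s/K)}v$ and test with $\min(v,t)$. By \eqref{friedrichs},
\[
ct^2s^n\le\int_\Omega\min(v,t)^2\le Cs^2\int_\Omega|\nabla\min(v,t)|^2\le Cs^2\,t\,\nu(\Delta(x,\Lambda s)).
\]
This is the second estimate.

For the first, note that $\int|\varphi|\,d\nu=\E(v,|\varphi|)\le C\|\nabla v\|_2\|\nabla\varphi\|_2$ on $H_0(B)$. So there is $z\in H_0(B)$ with $\E(z,\varphi)=\int_{\Delta(x,s)}\varphi\,d\nu$ for all $\varphi\in H_0(B)$. By Lemma~\ref{l:min}, $0\le z\le v$. The function $z$ is a Neumann solution in $B\setminus\overline{B(x,s)}$. Apply Proposition~\ref{p:moser}(i) to $z$, in balls of radius $s$ centered in $R=\{Y\in\Omega:2s<|Y-x|<5s\}$. Then apply Proposition~\ref{p:moser}(ii) to $v$. This gives
\[
\sup_Rz\le C\Bigl(\fint_{D(x,6s)}v^{p_0}\Bigr)^{1/p_0}\le C\inf_{D(x,2s)}v .
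\]
Take a cutoff $\zeta$ equal to $1$ on $B(x,3s)$ and supported in $B(x,4s)$, with $|\nabla\zeta|\le C/s$. By Cauchy--Schwarz and Caccioppoli's inequality in the annulus,
\[
\nu(\Delta(x,s))=\E(z,\zeta)\le Cs^{n-2}\sup_Rz .\qedhere
\]
\end{proof}

The last lemma of this section is used only for Theorem~\ref{t:large}. Its proof is that of De Silva and Savin \cite{DS}, which was adapted to the Robin problem in \cite[Theorem~6.6]{DDEFMM}. See also \cite{Har} for an abstract boundary Harnack principle on uniform domains. We claim no novelty for the lemma.

\begin{lem}[Comparison]\label{l:compare}
Let $x\in\partial\Omega$, $3Kr\le\diam\Omega$ and $u,v\in H$. Assume that $u>0$ and $Lu=0$ in $D(x,3Kr)$. Assume that $v\le1$ and $Lv=0$ in $D(x,3r)$, and that $v\le0$ q.e.\ on $\Delta(x,3r)$. Then $v\le Cu/u(P_r(x))$ in $D(x,r)$.
\end{lem}

\begin{proof}
Put $w=tu/u(P_r(x))-v$, with $t>0$ to be chosen. By Lemma~\ref{l:kato}, $w_-$ is a Neumann subsolution in $B(x,3r)$. Fix $z\in\Delta(x,2r)$. For $s\le r$ and $\alpha>0$ consider the property
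\[
(*)_{s,\alpha}\qquad w\ge-\alpha\ \text{ in }D(z,s),\qquad w\ge\alpha/\vartheta\ \text{ in }D(z,s)\cap\{\delta\ge\eta s\}.
\]
We choose structural $\vartheta,\eta\in(0,1/2)$ so that $(*)_{s,\alpha}$ implies $(*)_{s/2,\vartheta\alpha}$.

Let $Y\in D(z,s/2)$ with $\eta s/2\le\delta(Y)<\eta s$, and let $y\in\partial\Omega$ be nearest to $Y$. For small $\eta$ we have $D(y,KM\eta s)\subset D(z,s)$, and $w\ge\alpha/\vartheta$ at $P_{M\eta s}(y)$. Applying \eqref{chain} to $w+\alpha$ gives $w(Y)+\alpha\ge c_1\alpha/\vartheta$, where $c_1\in(0,1)$ does not depend on $\eta$ or $\vartheta$. With $\vartheta=c_1/2$ we get $w(Y)\ge\alpha$. This gives the second half of $(*)_{s/2,\vartheta\alpha}$.

Next, $w_-\le\alpha\1_{\{\delta<\eta s\}}$ in $D(z,s)$. By Proposition~\ref{p:moser}(i) and \eqref{porous}, $w_-\le C\eta^\epsilon\alpha$ in $D(z,s/2)$. For small $\eta$ this gives the first half.

By \eqref{chain}, a large structural $t$ ensures $(*)_{r,1}$ for every $z\in\Delta(x,2r)$. Hence $(*)_{2^{-k}r,\vartheta^k}$ holds for all $k\ge0$. Given $Y\in D(x,r)$, take $z$ nearest to $Y$ and $k$ with $2^{-k-1}r\le\delta(Y)<2^{-k}r$. We obtain $w(Y)>0$.
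\end{proof}

\section{Boundary estimates for Robin solutions}\label{s:robin}

Let $\mu$ be admissible, $x\in\partial\Omega$ and $10Kr\le\diam\Omega$, and put $B^*=B(x,10Kr)$. Throughout this section, $u\in V$ is a \emph{positive Robin solution} in $B^*$. This means that $u>0$ in $\Omega\cap B^*$ and that $b(u,\varphi)=0$ for all $\varphi\in V\cap H_0(B^*)$.

Let $d\nu=\1_{B^*}u\,d\mu$, which is a finite measure. Truncation and monotone convergence give
\begin{equation}\label{riesz}
\E(u,\varphi)=-\int\varphi\,d\nu\qquad\text{for all }\varphi\in H_0(B^*).
\end{equation}
In particular $u$ is a Neumann subsolution, and Lemma~\ref{l:carleson} applies at every scale $s\le r$. Write $u_s=u(P_s(x))$. By \eqref{chain}, $u_s\approx u_t$ whenever $s\approx t$.

For $s\le2r$, the Lax--Milgram theorem gives $v_s\in H_0(B(x,s))$ with
\[
\E(v_s,\varphi)=-\E(u,\varphi)=\int\varphi\,d\nu\qquad\text{for all }\varphi\in H_0(B(x,s)).
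\]
By Lemma~\ref{l:min}, $v_s\ge0$. The \emph{Neumann replacement} $h_s=u+v_s$ is a Neumann solution in $B(x,s)$. It satisfies $h_s\ge u$, with equality q.e.\ outside $B(x,s)$.

We first show that the flux $\nu$ is measured by the $\mu$-capacity.

\begin{lem}\label{l:flux}
For $0<s\le r$,
\[
c\,\nu(\Delta(x,s))\le u_s\cp_\mu(x,s)\le C\nu(\Delta(x,2s)).
\]
\end{lem}

\begin{proof}
Put $S=\sup_{D(x,2s)}u$, so that $S\le Cu_s$, and let $\psi=2S-\min(u,S)$. Let $\varphi$ be a competitor in \eqref{defcap}. Testing \eqref{riesz} with $\varphi^2/\psi$ gives
\[
\frac1{2S}\int\varphi^2d\nu\le\E\Bigl(\psi,\frac{\varphi^2}\psi\Bigr)\le\int_\Omega\Bigl(\frac{2\varphi|\nabla\psi||\nabla\varphi|}{\lambda\psi}-\frac{\lambda\varphi^2|\nabla\psi|^2}{\psi^2}\Bigr)\le\lambda^{-3}\int_\Omega|\nabla\varphi|^2 .
\]
Since $1\le2\varphi^2+2(1-\varphi)^2$, it follows that
\[
\nu(\Delta(x,s))\le CS\int_\Omega|\nabla\varphi|^2+2S\int_{\Delta(x,s)}(1-\varphi)^2d\mu .
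\]
This proves the first inequality.

For the second, let $y\in\overline\Omega\cap B(x,s)$. The function $h_{2s}$ is a nonnegative Neumann solution in $B(y,s)$, and $D(y,s/K)$ contains a point $Y$ with $\delta(Y)\ge cs$. By Proposition~\ref{p:moser}(iii) and \eqref{chain},
\[
h_{2s}(y)\ge ch_{2s}(Y)\ge cu(Y)\ge c_2u_s=:t .
\]
Take $\varphi=\min(v_{2s}/t,1)$ in \eqref{defcap}. Then
\[
\lambda t\int_\Omega|\nabla\varphi|^2\le\E(v_{2s},\varphi)=\int\varphi\,d\nu\le\nu(\Delta(x,2s)).
\]
Moreover $t-v_{2s}\le h_{2s}-v_{2s}=u$ q.e.\ on $\Delta(x,s)$, so $(1-\varphi)^2\le1-\varphi\le u/t$ there. Thus $\cp_\mu(x,s)\le C\nu(\Delta(x,2s))/t$.
\end{proof}

Since $h_s$ is continuous at $x$, we may define $m(s)=h_s(x)$.

\begin{lem}\label{l:step}
We have $m(s)\approx u_s$ for $s\le r$. If $\Lambda s\le r$, then
\[
cs^{2-n}\nu(\Delta(x,s))\le m(\Lambda s)-m(s)\le Cs^{2-n}\nu(\Delta(x,\Lambda s)).
\]
\end{lem}

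\begin{proof}
Lemma~\ref{l:min}, applied to $-h_s$, gives $m(s)\le\sup_{D(x,2s)}u\le Cu_s$. Proposition~\ref{p:moser}(iii) gives $m(s)\ge ch_s(P_{s/K}(x))\ge cu_s$.

The function $w=h_{\Lambda s}-h_s=v_{\Lambda s}-v_s$ is a Neumann solution in $B(x,s)$. It satisfies $w\le v_{\Lambda s}$, with equality q.e.\ outside $B(x,s)$. By Lemma~\ref{l:min}, $w\ge\inf_{D(x,2s)}v_{\Lambda s}\ge0$ in $D(x,s)$. Hence, by Proposition~\ref{p:moser}(iii),
\[
\inf_{D(x,2s)}v_{\Lambda s}\le w(x)\le C\inf_{D(x,s/K)}w\le C\inf_{D(x,s/K)}v_{\Lambda s}.
\]
Now apply Lemma~\ref{l:potential} to $v_{\Lambda s}$.
\end{proof}

\begin{thm}[Two-sided Wiener estimate]\label{t:wiener}
If \eqref{lebesgue} holds for $u$ at $x$, then
\begin{equation}\label{wiener}
C^{-1}e^{-C\W(x,r)}u_r\le u(x)\le Ce^{-c\W(x,r)}u_r .
\end{equation}
If $n\ge3$, then, whether or not \eqref{lebesgue} holds at $x$,
\begin{equation}\label{potbound}
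\int_{\Delta(x,r)}|x-y|^{2-n}d\nu(y)\le Cu_r .
\end{equation}
\end{thm}

\begin{proof}
Put $r_k=\Lambda^{-k}r$ and $m_k=m(r_k)$, and let $\Gamma_j$ be the $j$th term of $\W(x,r)$. By Lemma~\ref{l:step}, $m_{k+1}\le m_k$, and both numbers are comparable to $u_{r_k}$. Therefore $\log(m_k/m_{k+1})\approx(m_k-m_{k+1})/u_{r_k}$, and
\[
c\,\frac{\nu(\Delta(x,r_{k+1}))}{r_k^{n-2}u_{r_k}}\le\log\frac{m_k}{m_{k+1}}\le C\,\frac{\nu(\Delta(x,r_k))}{r_k^{n-2}u_{r_k}} .
\]
By Lemma~\ref{l:flux}, the right side is at most $C\Gamma_{Nk}$. If $N(k+1)<j\le N(k+2)$ and $s=2^{-j}r$, then $2s\le r_{k+1}$ and $s\approx r_k$. So the same lemma shows that the left side is at least $c\Gamma_j$. Consequently
\[
c\sum_{N(k+1)<j\le N(k+2)}\Gamma_j\le\log\frac{m_k}{m_{k+1}}\le C\,\Gamma_{Nk}.
\]
Sum over $k\ge0$. The omitted terms $\Gamma_0,\dots,\Gamma_N$ are bounded, by \eqref{capup}. With $m_\infty=\lim m_k$ we obtain
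\[
c\W(x,r)-C\le\log(m_0/m_\infty)\le C\W(x,r),
\]
where infinite values are allowed. We have $m_0\approx u_r$, and $m_k\approx\fint_{D(x,r_k)}u$ by Lemma~\ref{l:carleson}. So $m_\infty\approx u(x)$ when \eqref{lebesgue} holds, which proves \eqref{wiener}.

Summing the lower bound of Lemma~\ref{l:step} gives
\[
\sum_{k\ge1}r_k^{2-n}\nu(\Delta(x,r_k))\le Cm_0\le Cu_r .
\]
The term $k=0$ is at most $Cu_r$, by Lemma~\ref{l:flux} and \eqref{capup}. The full sum dominates the left side of \eqref{potbound} up to a structural factor.
\end{proof}

\section{Harmonic measure and Green functions}\label{s:hm}

For any bounded domain and any admissible $\mu$, define $\omega^X(E)=u_{\1_E}(X)$ for Borel sets $E\subset\partial\Omega$. This makes sense because $Lu_f=0$ in $\Omega$, so that $u_f$ is continuous there.

\begin{lem}
The set function $\omega^X$ is a probability measure, and $u_f(X)=\int f\,d\omega^X$ for every bounded Borel $f$.
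\end{lem}

\begin{proof}
By Proposition~\ref{p:exist}, $f\mapsto u_f(X)$ is linear and positive, and $u_1=1$. So we only need to check countable additivity. Let $E_j\downarrow\emptyset$ and $u_j=u_{\1_{E_j}}$. Testing \eqref{weak} with $u_j$ gives $b(u_j,u_j)\le\mu(E_j)\to0$. The decreasing sequence $u_j$ thus converges in $H$ to a constant. A subsequence converges q.e., and $\int u_j^2\,d\mu\to0$, so the constant is zero. Interior estimates give $u_j(X)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ac}]
If $\mu(E)=0$, then $u_{\1_E}=0$ by uniqueness, so $\omega^X(E)=0$. Conversely, suppose that $\omega^X(E)=0$. By the interior Harnack inequality, $u_{\1_E}=0$ in $\Omega$. Hence $u_{\1_E}=0$ q.e.\ on $\overline\Omega$, and so $\mu$-a.e. Testing \eqref{weak} with $1$ gives
\[
\mu(E)=\int u_{\1_E}\,d\mu=0 .
\]
The statement about $a\in L^1(\sigma)$ follows from Lemma~\ref{l:regular}.

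For the example, let $\Omega$ be the ball and $\sigma$ its surface measure. When $a$ is not integrable, \eqref{robin} is understood in the usual variational sense. Namely, for Lipschitz $f$ one requires $u-f\in V=W^{1,2}(\Omega)\cap L^2(a\,d\sigma)$ and
\[
\E(u,\varphi)+\int a(u-f)\varphi\,d\sigma=0\qquad\text{for all }\varphi\in V.
\]
For integrable $a$ this is \eqref{weak}.

Fix $k\ge1$ and partition $\partial\Omega$ into small cells. Let $E_k$ occupy the proportion $2^{-k}$ of each cell, and put $\psi_k=2^k\1_{E_k}$. As the mesh tends to zero, $\psi_k\to1$ weakly in $L^2(\sigma)$. The trace operator is compact, so we can fix the partition in such a way that
\[
\Bigl|\int(\psi_k-1)\phi\,d\sigma\Bigr|\le k^{-1}\|\phi\|_{W^{1,2}(\Omega)}\qquad\text{for all }\phi\in W^{1,2}(\Omega).
\]
Let $a=1+\sum_k\psi_k$. For $0<q<1$ we have $\int a^q\,d\sigma\le C\sum_{k\ge0}2^{-k(1-q)}<\infty$.

If $\varphi\in V$ and $\phi=\min(\varphi^2,1)$, then $\sum_k\int\psi_k\phi\,d\sigma<\infty$. The terms of this series tend to $\int\phi\,d\sigma$, so $\varphi$ has zero trace. Hence $V=W^{1,2}_0(\Omega)$, and \eqref{robin} is the Dirichlet problem. It remains to take an operator $L$ whose Dirichlet harmonic measure is singular with respect to $\sigma$, as constructed in \cite{CFK}.
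\end{proof}

From now on $\Omega$ is one-sided NTA. Let $B_X=B(X,\delta(X)/4)$. By Lemma~\ref{l:coercive}, there is a unique $g_X\in V$ with
\begin{equation}\label{green}
b(\varphi,g_X)=\fint_{B_X}\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
Testing with $(g_X)_-$ shows that $g_X\ge0$. Being a nonzero supersolution of $L^*$, the function $g_X$ is positive in $\Omega$. By the interior Harnack inequality, \eqref{green} and \eqref{weak},
\begin{equation}\label{rep}
\omega^X(E)\approx\fint_{B_X}u_{\1_E}=b(u_{\1_E},g_X)=\int_Eg_X\,d\mu .
\end{equation}
Suppose that $X\notin B(x_0,Cr)$ with $C$ large. Then $B_X$ misses $B(x_0,Cr/2)$, and $Cr\le\diam\Omega$. So Section~\ref{s:robin} applies to $L^*$ and $u=g_X$, at every $x\in\Delta(x_0,4r)$ and at every scale up to $r$. For these $x$, \eqref{chain} gives $g_X(P_r(x))\approx g_X(P_r(x_0))$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
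By \eqref{rep}, $d\omega^X/d\mu\approx g_X$ holds $\mu$-a.e. Since \eqref{lebesgue} holds $\mu$-a.e., \eqref{main} follows from \eqref{wiener}. Estimate \eqref{cfms} follows from \eqref{rep} and Lemma~\ref{l:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
(i) For $x\in\Delta$, \eqref{capup} and $n\ge3$ give
\[
\W(x,r)\le\sum_{j\ge0}(2^{-j}r)^{2-n}\mu(\Delta(x,2^{-j}r))\le C\int_{\Delta(x,r)}|x-y|^{2-n}d\mu(y)\le CU .
\]
By \eqref{main}, the essential supremum of $d\omega^X/d\mu$ on $\Delta$ is at most $Ce^{CU}$ times its essential infimum. This gives \eqref{ratio}.

(ii) By Theorem~\ref{t:ac}, $\omega^X(\Delta)>0$. So \eqref{ratio} and \eqref{rep} imply that $\mu\le C'g_X\mu$ on $\Delta$ for some finite $C'$. By \eqref{potbound},
\[
\int_{\Delta\cap B(x,r)}|x-y|^{2-n}d\mu(y)\le CC'g_X(P_r(x_0))\qquad\text{for all }x\in\Delta(x_0,2r).
\]
For other $x\in\partial\Omega$ the set $\Delta\cap B(x,r)$ is empty. The remaining part of the potential is at most $r^{2-n}\mu(\Delta)$.

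(iii) Cover $\partial\Omega$ by finitely many surface balls of radius $\delta(X)/C$. In each of them use (i) for one implication and (ii) for the other.

(iv) By Ahlfors regularity, $|x-\cdot|^{2-n}$ is bounded in $L^{d/(n-2),\infty}(\sigma)$, uniformly in $x\in\partial\Omega$. The exponent conjugate to $d/(n-2)$ is $q_0$. So the bound for $U$ is H\"older's inequality in Lorentz spaces. For the example, take
\[
a(y)=1+\frac{|y-z|^{-\tau}}{\log\bigl(e\diam\Omega/|y-z|\bigr)} .
\]
Its decreasing rearrangement is $O\bigl(t^{-1/q_0}/\log(1/t)\bigr)$ as $t\to0$. Thus $a\in L^{q_0,p}(\sigma)$ for every $p>1$. On the other hand, $\tau+n-2=d$, and Ahlfors regularity gives
\[
\int_{\Delta(z,r)}|y-z|^{2-n}d\mu(y)\ge\int_{\Delta(z,r)}\frac{|y-z|^{-d}\,d\sigma(y)}{\log(e\diam\Omega/|y-z|)}=\infty .
\]
By (ii), \eqref{ratio} fails on $\Delta(z,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
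\emph{Step 1: the Dirichlet Green function.} Let $G$ be the Dirichlet Green function of $L^*$ with pole $X_0$. Near $\partial\Omega$ it agrees with a function in $W^{1,2}_0(\Omega)$, so Lemmas~\ref{l:kato}, \ref{l:carleson} and~\ref{l:compare} apply to it there. For a given $x\in\partial\Omega$ write $G_s=G(P_s(x))$.

We use the standard comparison between harmonic measure and the Green function \cite{DFM}. There is $r_0>0$ such that
\[
\omega_D(\Delta(x,s))\approx s^{n-2}G_s\qquad(x\in\partial\Omega,\ 0<s\le r_0).
\]
For each fixed $r_0$, the numbers $\omega_D(\Delta(x,r_0))$ are bounded below uniformly in $x$. Hence \eqref{assouad} holds for a given $t>0$ if and only if, for some $C'$,
\begin{equation}\label{Gdecay}
G_r\le C'(r/s)^{t-n+2}G_s\qquad(x\in\partial\Omega,\ 0<s\le r\le r_0).
\end{equation}
We may decrease $r_0$ whenever convenient.

\emph{Step 2: valid exponents.} Assume \eqref{Gdecay}. Let $\cA\ge1$ and $X\notin B(x_0,Cr)$, where $C$ is so large that $r\le r_0$. Put $g=g_X$ and $\rho=r\cA^{-1/\kappa}\le r$. For $x\in\Delta$ and $s\le\rho$, H\"older's inequality gives
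\[
s^{2-n}\mu(\Delta(x,s))\le C\cA\,(s/r)^\kappa=C(s/\rho)^\kappa .
\]
Hence $\W(x,\rho)\le C_q$. By \eqref{wiener} at scale $\rho$, we have $g(x)\ge c_q\,g(P_\rho(x))$ for $\mu$-a.e.\ $x\in\Delta$.

Now apply Lemma~\ref{l:compare} with $u=g$ and $v=G/\sup_{D(x,3r)}G$. Together with Lemma~\ref{l:carleson} and \eqref{Gdecay}, it gives
\[
\frac{g(P_\rho(x))}{g(P_r(x))}\ge c\,\frac{G_\rho}{G_r}\ge\frac c{C'}\,\cA^{-(t-n+2)/\kappa}.
\]
Also $g\le Cg(P_r(x_0))$ holds $\mu$-a.e.\ on $\Delta$. By \eqref{rep}, the exponent $(t-n+2)/\kappa$ is valid. This proves both positive assertions of the theorem.

\emph{Step 3: optimality.} Suppose that $\gamma$ is valid. We take the pole to be $X_0$, and we decrease $r_0$ so that $X_0\notin B(x,Cr_0)$ for all $x\in\partial\Omega$ and for every constant $C$ involved. Fix $\theta\in(0,1/2)$, and let $T=T(\theta)\ge1$ be large. Given $x\in\partial\Omega$, $r\le r_0$ and $k\ge1$, set
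\begin{equation}\label{extremal}
\rho=\theta^kr,\qquad a(y)=T\max\{|y-x|,\rho\}^{-\tau}.
\end{equation}
We work on $\Delta=\Delta(x,r)$. Since $\tau q>d>\tau$, Ahlfors regularity gives
\begin{equation}\label{sizes}
c_qT(r/\rho)^\kappa\le\cA\le C_qT(r/\rho)^\kappa,\qquad\mu(\Delta)\le CTr^{n-2}.
\end{equation}
In particular $\cA\ge1$ for large $T$. Let $g=g_{X_0}$ be the Green function for this permeability, and write $g_s=g(P_s(x))$.

We claim that $g$ decays almost as fast as $G$ between the scales $r$ and $\rho$. Let $\rho\le s\le r$ and $z\in\Delta(x,3s)$. On $\Delta(z,s)$ we have $a\ge T(4s)^{-\tau}$. So Lemma~\ref{l:regular} applies to $\Delta(z,2^{-j}s)$ whenever $2^{(j+2)\tau}\le T$. Therefore $\W(z,s)\ge c\log T-C$. By \eqref{wiener},
\[
g\le CT^{-c}g_s\le\theta^\beta g_s\qquad\text{q.e.\ on }\Delta(x,3s),
\]
provided that $T$ is large in terms of $\theta$. Apply Lemma~\ref{l:compare} with $u=G$ and $v=(g-\theta^\beta g_s)/\sup_{D(x,3s)}g$, and evaluate at $P_{\theta s}(x)$. Using Lemma~\ref{l:carleson}, and the bound $G_{\theta s}\ge c\theta^\beta G_s$ from \eqref{chain}, we find
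\[
\frac{g_{\theta s}}{g_s}\le\theta^\beta+C\frac{G_{\theta s}}{G_s}\le C_1\frac{G_{\theta s}}{G_s}.
\]
Here $C_1>1$ is structural. In particular it does not depend on $\theta$ or $T$, because no estimate of Sections~\ref{s:neumann} and~\ref{s:robin} depends on $\mu$. Multiplying over $s=r,\theta r,\dots,\theta^{k-1}r$ gives
\begin{equation}\label{iter}
g_\rho/g_r\le C_1^k\,G_\rho/G_r .
\end{equation}

Now let $E=\Delta(x,\rho)$. By \eqref{rep} and Lemma~\ref{l:carleson}, $\omega^{X_0}(E)\le Cg_\rho\,\mu(E)$. By \eqref{cfms} and Lemma~\ref{l:regular}, both used at scale $r/2$,
\begin{equation}\label{top}
\omega^{X_0}(\Delta)\ge cg_r\cp_\mu(x,r/2)\ge cg_rr^{n-2}\ge cT^{-1}g_r\,\mu(\Delta).
\end{equation}
Insert these bounds and \eqref{sizes} into the first inequality of \eqref{ratio}, with $Q=C\cA^\gamma$. We get $g_\rho/g_r\ge c_\theta(\rho/r)^{\kappa\gamma}$, where $c_\theta>0$ does not depend on $x$, $r$ or $k$. By \eqref{iter},
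\[
\frac{G_\rho}{G_r}\ge c_\theta\Bigl(\frac\rho r\Bigr)^{\kappa\gamma+\log C_1/\log(1/\theta)} .
\]
This inequality no longer involves $a$. By \eqref{chain}, it extends from $\rho=\theta^kr$ to all $0<\rho\le r$, with a smaller $c_\theta$. Step~1 now shows that
\[
\dim_A\omega_D\le n-2+\kappa\gamma+\frac{\log C_1}{\log(1/\theta)} .
\]
Letting $\theta\to0$ gives $\gamma\ge\gamma_*$.
\end{proof}

\begin{rmk}\label{r:exp}
The permeability in \eqref{extremal}, with $T=2^\tau$ and any $\rho\le r/2$, shows that the exponential in Theorem~\ref{t:small}(i) is needed. Indeed,
\[
U\le C\|a\|_{L^{q_0,1}(\Delta(x,2r))}\le C\log(r/\rho),
\]
while Lemma~\ref{l:regular} gives $\W(z,r)\ge c\log(r/\rho)$ for $z\in\Delta(x,\rho)$. By \eqref{main} and \eqref{top}, any $Q$ in \eqref{ratio} satisfies $Q\ge c(r/\rho)^c\ge ce^{cU}$, and this tends to infinity as $\rho\to0$.
\end{rmk}

We close with a comment on the critical exponent. Condition (1.1) in the arXiv version of \cite{WYY} admits $q=q_0$ when $n\ge3$, although the abstract there excludes it. The permeability in Theorem~\ref{t:small}(iv) is at least $1$, and its $L^{q_0}$ norm on small balls is arbitrarily small. Yet the proof of Theorem~\ref{t:small}(ii) shows that $g_X$ has essential infimum zero on every $\Delta(z,r)$. So the Harnack inequality and the small scale estimate of \cite[Theorems~1.2 and~1.5]{WYY} do not hold at $q=q_0$. The correct endpoint space is $L^{q_0,1}$.

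\end{document}
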